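\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tour}{tour}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title[Symmetry breaking away from the Nishimori line]{Continuous symmetry breaking away from the Nishimori line}
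\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove long range order for the $XY$ model with quenched random phase shifts in dimension $d\ge3$, away from the Nishimori line. If $\beta$ is the inverse temperature and the phases have variance about $1/u$, the result holds whenever $\beta^*\le\beta\le e^{cu}$. This region contains the low temperature part of the Nishimori line $u=\beta$ and everything between it and the pure model. We also identify the first correction to the two-point function, uniformly in the volume. The proof rests on an inequality for two replicas with different disorders, and uses no reflection positivity or correlation inequality. On the Nishimori line, we obtain a correction $O(1/\beta)$ for spins in $U(n)$, $SU(n)$ and $SO(n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context.}
The $XY$ model with random phase shifts has two parameters: the inverse temperature $\beta$ and the inverse strength $u$ of the disorder. On the Nishimori line $u=\beta$ \cite{Nis81,ON93}, its Gibbs measure is the posterior of an inference problem. Garban and Spencer \cite{GS22}, building on \cite{AMM18}, used this structure to show that for $d\ge3$ and $\beta$ large, the averaged two-point function on that line is at least $1-\sqrt{a\log\beta/\beta}$. They conjectured that the true correction has order $1/\beta$ \cite[Remark 3]{GS22}. They also asked whether order persists near the line, and on the way to $u=\infty$ \cite[Question 1]{GS22}.

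Off the line their gauge identity is lost. The interaction is frustrated and not reflection positive, and the inequality of \cite{MMP78} only bounds the disordered two-point function from above. Without disorder, long range order is classical \cite{FSS76,FS82,KK86}, as is the low temperature expansion \cite{BFL81}. Recent work on disordered $XY$ models \cite{DG25,DEG26,Pei26} treats random \emph{ferromagnetic} couplings, for which correlation inequalities are available. The convexity arguments of \cite{NW18,DM26} require $\beta$ to grow with the volume. We know of no earlier proof of long range order for the random phase model with $u\notin\{\beta,\infty\}$.

We prove long range order for $\beta^*\le\beta\le e^{cu}$ and compute the first correction. This answers the question above for the $XY$ model and confirms the conjecture. We do not reach temperatures below $e^{-cu}$, and for non-abelian groups our result is confined to the line.

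The argument goes as follows. We add vortices and large gradients as extra variables, called \emph{defects}, given which the measure is log-concave. We then take two replicas with disorders $\omega$ and $\omega'$, group their defects into clusters, and allow each cluster to be exchanged between the replicas. This leaves one sign per cluster. Summing that sign together with the field in a large box around the cluster restores convexity. As a result, two opposite events, such as a long vortex loop and its reverse, cannot be likely under $\omega$ and $\omega'$ respectively unless $\omega-\omega'$ is large in $\ell^2$. Since $\omega$ and $-\omega$ have the same law, concentration of measure shows that such events are rare.

Several ingredients have precedents. Multiscale decompositions of defects go back to \cite{FS81} (see also \cite{Gac01}), and the Peierls argument for vortex loops to \cite{FS82}. Exchanging clusters between two replicas is due to Sheffield \cite{She05}. Mixtures of convex potentials appear in \cite{BK07}, and convexity is restored by partial integration in \cite{CD12}. The coupling we use is that of \cite{FuS97}. Ding and Zhuang \cite{DZ24} combined a sign symmetry of the disorder with concentration in a Peierls argument for the random field Ising model.

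Section \ref{s.XY} deduces the main theorem from the two-replica inequality, which is proved in Section \ref{s.two}. Section \ref{s.G} deals with Lie groups and Section \ref{s.final} lists what remains open. Two elementary lemmas are in the appendix.

\subsection{The disordered $XY$ model.}
Let $\Lambda=\{1,\dots,N\}^d$, let $E$ be its set of positively oriented edges, and write $\nabla\theta(e)=\theta(e^+)-\theta(e^-)$.

\begin{definition}
For $0<u<\infty$, the disorder $\omega=(\omega_e)_{e\in E}$ consists of independent variables on $[-\pi,\pi]$ with density $\rho_u(t)\propto e^{u\cos t}$. For $u=\infty$ we set $\omega=0$. Its law and expectation are $\P_u$ and $\E_u$. Given $\omega$, we write $\av{\cdot}_{\omega,\beta,\Lambda}$ for the Gibbs measure with free boundary conditions and weight
\[
e^{\beta\sum_{e\in E}\cos(\nabla\theta(e)+\omega_e)}\prod_{v\in\Lambda}d\theta(v).
\]
\end{definition}

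Let $\cR_\Lambda(x,y)$ be the effective resistance between $x$ and $y$ in $\Lambda$. For $d\ge3$ and $x\neq y$, it lies between $1/(2d)$ and a constant depending only on $d$. Set
\[
T:=\frac1\beta+\frac1u .
\]

\begin{theorem}\label{th.XY}
Let $d\ge3$. There are $\beta^*,c,C>0$, depending only on $d$, such that the following holds whenever $\beta^*\le\beta\le e^{cu}$. For all $N$ and all $x,y\in\Lambda$,
\begin{equation}\label{e.main}
\Big|\,\E_u\av{\cos(\theta(x)-\theta(y))}_{\omega,\beta,\Lambda}-1+\frac T2\,\cR_\Lambda(x,y)\Big|\le C\,T^{6/5}.
\end{equation}
Moreover, for all $t\ge0$,
\begin{equation}\label{e.tail}
\E_u\av{\mathbf 1\{\dist(\theta(x)-\theta(y),2\pi\Z)\ge t\}}_{\omega,\beta,\Lambda}\le Ce^{-ct^2/T}.
\end{equation}
\end{theorem}

\begin{remark}
In particular the averaged two-point function is at least $1-CT$, and this order is optimal. On the Nishimori line it equals $1-\cR_\Lambda(x,y)/\beta+O(\beta^{-6/5})$.
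\end{remark}

\subsection{Lie group valued spins.}
Let $G$ be $U(n)$, $SU(n)$ or $SO(n)$. Following \cite{GS22}, each edge $e=(i,j)$ of a finite set $\Lambda\subset\Z^d$ carries an independent $\Omega_e\in G$ with density proportional to $e^{\beta\re\Tr\Omega}$ with respect to Haar measure. The spins $U(i)\in G$ have weight $\exp(\beta\sum_e\re\Tr U^*(i)\Omega_eU(j))$.

\begin{theorem}\label{th.G}
Let $d\ge3$. There are $\beta^*,C>0$, depending on $d$ and $G$, such that for $\beta\ge\beta^*$ and every finite $\Lambda$ containing the ball $B(\frac{x+y}2,2\|x-y\|_2)$,
\[
\E\av{\re\Tr U^*(x)U(y)}_{\Omega,\beta,\Lambda}\ge(1-C/\beta)\,n .
\]
\end{theorem}

Unlike Theorem \ref{th.XY}, this is a short refinement of the proof in \cite{GS22}.

\section{Symmetry breaking for the disordered $XY$ model}\label{s.XY}

Constants $c,C$ depend only on $d$, and $\beta$ is always large. Distances between sites are in the sup norm $\|\cdot\|$, and $Q(z,R)=\{v\in\Lambda:\|v-z\|\le R\}$. Functions on edges and on plaquettes are $1$-forms and $2$-forms. We write $\dd$ for the exterior derivative, and $|\cdot|$ and $(\cdot,\cdot)$ for the $\ell^2$ norm and scalar product. On a box, closed forms are exact, over $\R$ and over $\Z$. Each edge and plaquette is \emph{attached} to its lowest corner.

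\subsection{Defects.}
Cut $[-\pi,\pi]$ into $I_0=[-1,1]$ and intervals of a common length between $1/(2\beta)$ and $1/\beta$. Let $\mathcal T$ be the set of midpoints of all these intervals, and $I_\tau$ the interval with midpoint $\tau$. For $Y\in\R$ define
\[
e^{-V_\tau(Y)}=e^{\beta\cos Y}\sqrt{3\beta/\pi}\int_{I_\tau}e^{-3\beta(Y-t)^2}dt .
\]
Then $V_{-\tau}(-Y)=V_\tau(Y)$. The translates of the $I_\tau$ by $2\pi\Z$ tile $\R$, so
\begin{equation}\label{e.dec}
\sum_{\tau\in\mathcal T}\sum_{m\in\Z}e^{-V_\tau(Y+2\pi m)}=e^{\beta\cos Y}.
\end{equation}

\begin{lemma}\label{l.V}
For all $Y\in\R$ and $\tau,\tilde\tau\in\mathcal T$:
\begin{itemize}
\item[(a)] $\beta/3\le V_\tau''(Y)\le7\beta$;
\item[(b)] $|V_\tau'(Y)-V_{\tilde\tau}'(Y)|\le12\pi\beta$;
\item[(c)] if $\tau\ne0$, then $V_\tau(Y)\ge V_0(Y-\tau)+\beta/3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be Gaussian with mean $Y$ and variance $1/(6\beta)$, conditioned to lie in $I_\tau$. Then
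\[
V_\tau'=\beta\sin Y+6\beta(Y-\E t),\qquad V_\tau''=\beta\cos Y+6\beta-36\beta^2\Var t .
\]
This gives (b) and the upper bound in (a). If $\tau\neq0$, then $\Var t\le\beta^{-2}$. If $\tau=0$ and $Y\ge1.2$, then $1-t$ is stochastically dominated by an exponential variable of rate $\beta$, so $\Var t\le2\beta^{-2}$. The case $Y\le-1.2$ is symmetric. In these cases $V_\tau''\ge5\beta-72$. In the remaining case we use $\Var t\le1/(6\beta)$ to get $V_0''\ge\beta\cos1.2>\beta/3$.

For (c), put $s=Y-\tau$. Then $V_\tau(Y)-V_0(s)=\beta(\cos s-\cos(s+\tau))-\log p(s)$, where
\[
p(s)=\int_0^{|I_\tau|/2}e^{-3\beta t^2}\cosh(6\beta st)\,dt\Big/\int_0^1e^{-3\beta t^2}\cosh(6\beta st)\,dt .
\]
By monotonicity of likelihood ratios, $p$ is nonincreasing in $|s|$. For $|s|\le1$ the numerator is at most $C/\beta$ and the denominator is at least $c\beta^{-1/2}e^{3\beta s^2}$. Hence $-\log p(s)\ge3\beta\min(s^2,1)$. For $|s|\ge1$ the difference is therefore at least $\beta$. For $|s|\le1$, since $1\le|\tau|\le\pi$, it is at least
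\[
\beta\big(1-\tfrac12s^2-\cos1-|s|+3s^2\big)\ge\beta(0.9-\cos1)>\beta/3.\qedhere
\]
\end{proof}

A \emph{defect configuration} is a pair $\xi=(\tau,q)$, where $\tau\in\mathcal T^E$ and $q$ is a closed integer $2$-form. Its \emph{mass} at a site $v$ is
\[
w_\xi(v)=\#\{e\text{ attached to }v:\tau_e\ne0\}+\sum_{p\text{ attached to }v}|q_p| .
\]
We write $w_\xi(A)=\sum_{v\in A}w_\xi(v)$ and $\supp\xi=\{w_\xi>0\}$. If $A\subset\supp\xi$ is at distance at least $2$ from $\supp\xi\setminus A$, then the restriction of $q$ to the plaquettes attached to $A$ is closed. So $\xi|_A$ is again a defect configuration.

We choose an integer $1$-form $m_q$ with $\dd m_q=q$ as follows. Split $q$ along the components of its support, where sites at distance $1$ are adjacent. For each piece choose an integer primitive, taking the one of Lemma \ref{l.prim} when that lemma applies, and opposite primitives for opposite pieces. Let $m_q$ be the sum. Thus $m_{-q}=-m_q$, and $m_q$ is additive over parts of $q$ at distance at least $2$ from each other.

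Fix $x,y\in\Lambda$. For any $\omega\in\R^E$ set
\[
Z(\xi;\omega)=\int e^{-\sum_eV_{\tau_e}(\nabla\phi(e)+\omega_e+2\pi m_q(e))}\,d\phi,\qquad Z(\omega)=\sum_\xi Z(\xi;\omega),
\]
where $\phi$ ranges over real functions on $\Lambda$ with $\phi(x)=0$. Let $\mu_\omega$ be the corresponding probability measure on $(\xi,\phi)$.

Insert \eqref{e.dec} on every edge of the $XY$ weight. Integer $1$-forms with the same exterior derivative differ by an integer gradient, and summing over this gradient unfolds $\theta$ to a real field. Hence, under $\mu_\omega$, the field $\phi$ modulo $2\pi$ has the law of $\theta-\theta(x)$ under $\av{\cdot}_{\omega,\beta,\Lambda}$. Also, $\mu_{-\omega}$ is the image of $\mu_\omega$ under $(\xi,\phi)\mapsto(-\xi,-\phi)$.

\subsection{Two replicas.}
Consider the metric $\varrho(z,z')=\log(1+\|z-z'\|)$. Let $\tour(A)$ be the least $\varrho$-length of a closed tour visiting $A$, and $\varrho(A,X)$ the least distance from $A$ to $X$. Put $L=800\,a\log\beta$, where $a=a(d)\ge1$ is fixed in Section \ref{s.two}. We say that $\xi$ is \emph{$X$-sparse}, and write $\xi\in\cS_X$, if
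\begin{equation}\label{e.sparse}
\tour(A)+2\varrho(A,X)\ge L\,w_\xi(A)\qquad\text{for all nonempty }A\subset\supp\xi .
\end{equation}

The next proposition is the heart of the proof. It holds for arbitrary disorders, and its proof is postponed to Section \ref{s.two}.

\begin{proposition}\label{p.two}
Let $x\in X\subset\Lambda$ and $\omega,\omega'\in\R^E$.
\begin{itemize}
\item[(i)] Let $b$ be a $1$-form such that $\dd b$ vanishes on all plaquettes with no corner in $X$. Then
\[
\sum_{\xi,\xi'\in\cS_X}Z(\xi;\omega+b)\,Z(\xi';\omega'-b)\le e^{-c\beta|\dd b|^2+C\beta|\omega-\omega'|^2}Z(\omega)Z(\omega').
\]
\item[(ii)] Let $j$ be a $1$-form with $|j|=1$ whose divergence $\nabla^*j$ is supported within distance $\beta$ of $X$. Then for $t\ge0$,
\[
\mu_\omega\big(\cS_X,\ (j,\nabla\phi)\ge t\big)\;\mu_{\omega'}\big(\cS_X,\ (j,\nabla\phi)\le-t\big)\le e^{-c\beta t^2+C\beta|\omega-\omega'|^2}.
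\]
\end{itemize}
\end{proposition}

The following lemma turns such inequalities into averaged bounds.

\begin{lemma}\label{l.dis}
Let $s>0$ and let $p:\R^E\to[0,1]$ be measurable. Suppose that
\[
p(\omega)p(-\omega')\le e^{-c_1\beta s+C_1\beta|\omega-\omega'|^2}\qquad\text{for all }\omega,\omega'.
\]
Then $\E_u\,p\le2e^{-c_2s/T}$, where $c_2>0$ depends only on $c_1$ and $C_1$.
\end{lemma}

\begin{proof}
Let $A=\{p\ge e^{-c_1\beta s/4}\}$. By hypothesis, $|\omega-\omega'|^2\ge c_1s/(2C_1)$ for all $\omega\in A$ and $\omega'\in-A$. By symmetry and Lemma \ref{l.conc},
\[
\P_u(A)^2=\P_u(A)\P_u(-A)\le e^{-cuc_1s/(2C_1)}.
\]
For $u=\infty$ we simply have $0\notin A$. Finally $\E_up\le e^{-c_1\beta s/4}+\P_u(A)$, and $\min(\beta,u)\ge1/T$.
\end{proof}

\subsection{Proof of Theorem \ref{th.XY}.}
Write $\cS=\cS_{\{x,y\}}$.

\medskip\noindent
\textbf{Step 1. The defects are sparse.} We show that
\begin{equation}\label{e.step1}
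\E_u\,\mu_\omega(\xi\notin\cS)\le Ce^{-c/T}.
\end{equation}
Call $K\subset\supp\xi$ \emph{cheap} if it can be visited by two closed tours, one through $x$ and one through $y$, of total $\varrho$-length at most $Lw_\xi(K)$. The empty set is cheap. Let $K$ be a cheap set which is maximal for inclusion, the first such set in some fixed order. It depends only on $w_\xi$.

Put $X=K\cup\{x,y\}$. If a set $A\subset\supp\xi\setminus K$ violated \eqref{e.sparse}, we could splice its tour into one of the two tours, and $K\cup A$ would be cheap. So \eqref{e.sparse} holds for all such $A$. Taking for $A$ a single site shows that $K$ is at distance at least $2$ from the rest of the support. Hence $\xi=\xi|_K+\xi_0$ with $\xi_0\in\cS_X$. We call $\xi|_K$ the \emph{core} of $\xi$. If the core is zero, then $\xi\in\cS$.

Fix a possible core $\hat\xi=(\hat\tau,\hat q)$ with support $K$ and total mass $n\ge1$. Let $n_0$ be the number of edges with $\hat\tau_e\neq0$. Let $p(\omega)$ be the $\mu_\omega$-probability that the core is $\hat\xi$. Then $p(-\omega')$ is the $\mu_{\omega'}$-probability that the core is $-\hat\xi$.

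Set $b=2\pi m_{\hat q}-\hat\tau$. For $\xi_0\in\cS_X$, Lemma \ref{l.V}(c) gives
\[
Z(\pm\hat\xi+\xi_0;\omega)\le e^{-\beta n_0/3}Z(\xi_0;\omega\pm b).
\]
The form $\dd b=2\pi\hat q-\dd\hat\tau$ is supported on plaquettes with a corner in $K$, and $n\le n_0+|\hat q|^2\le C(n_0+|\dd b|^2)$. By Proposition \ref{p.two}(i),
\[
p(\omega)p(-\omega')\le e^{-c\beta n+C\beta|\omega-\omega'|^2}.
\]
Lemma \ref{l.dis} now gives $\E_up\le2e^{-cn/T}$.

It remains to count the cores of mass $n$. The support is described by two sequences with at most $n$ points in all, whose steps have total $\varrho$-length at most $Ln$. Since $\sum_{z\in\Z^d}e^{-(d+1)\varrho(0,z)}<\infty$, there are at most $(Ce^{(d+1)L})^n$ supports. Each carries at most $(C\beta)^n$ configurations of mass $n$. So there are at most $\beta^{Cn}$ cores of mass $n$.

We have $1/T\ge\frac12\min(\beta,u)$. If $\beta^*$ is large and the constant in the hypothesis $\beta\le e^{cu}$ is small, then $1/T$ exceeds any prescribed multiple of $\log\beta$. The sum of $2\beta^{Cn}e^{-cn/T}$ over $n\ge1$ then yields \eqref{e.step1}.

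\medskip\noindent
\textbf{Step 2. Gaussian tails.} Let $j$ be as in Proposition \ref{p.two}(ii), with $X=\{x,y\}$. That proposition and Lemma \ref{l.dis} give
\begin{equation}\label{e.step2}
\E_u\,\mu_\omega\big(\cS,\ |(j,\nabla\phi)|\ge t\big)\le4e^{-ct^2/T}.
\end{equation}
Let $\|\cdot\|_p$ be the $L^p$ norm for the measure $\E_u\mu_\omega$ restricted to $\cS$. By homogeneity,
\begin{equation}\label{e.mom}
\|(j,\nabla\phi)\|_p\le C_p\sqrt T\,|j|
\end{equation}
whenever $\nabla^*j$ is supported within distance $\beta$ of $\{x,y\}$.

Let $\Delta=\nabla^*\nabla$ and let $G$ solve $\Delta G=\delta_x-\delta_y$. Then
\[
\phi(x)-\phi(y)=(\nabla G,\nabla\phi),\qquad|\nabla G|^2=\cR_\Lambda(x,y).
\]
Let $\mathsf P=1-\Delta/(4d)$, a nearest neighbour Markov kernel. The eigenvalues of $\Delta$ are $\lambda_k=4\sum_i\sin^2(\pi k_i/2N)$ for $k\in\{0,\dots,N-1\}^d$. Its normalized eigenfunctions are products of cosines, bounded by $(2/N)^{d/2}$. Since $d\ge3$, for every integer $r\ge0$,
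\begin{equation}\label{e.green}
|\nabla\mathsf P^rG|^2\le\frac C{N^d}\sum_{k\ne0}\frac{e^{-r\lambda_k/(2d)}}{\lambda_k}\le C\int_{[0,1]^d}\frac{e^{-cr|p|^2}}{|p|^2}\,dp\le\frac C{\sqrt{1+r}} .
\end{equation}
In particular $|\nabla G|\le C$. Now \eqref{e.step1} and \eqref{e.step2} imply \eqref{e.tail}, which is trivial for $t>\pi$.

\medskip\noindent
\textbf{Step 3. The first correction.} Let $r=\lfloor T^{-4/5}\rfloor$, so that $r\le\beta$. Write $G=G_1+G_2$ with
\[
G_2=\mathsf P^rG,\qquad G_1=\frac1{4d}\sum_{t=0}^{r-1}\mathsf P^t(\delta_x-\delta_y).
\]
Both $\Delta G_2$ and $\nabla G_1$ are supported within distance $r$ of $\{x,y\}$, and $\sum_e|\nabla G_1(e)|\le Cr$. Put $Y=\nabla\phi+\omega$ and
\[
S=(\nabla G_1,\sin Y),\qquad\Xi=S-(\nabla G_1,\omega).
\]
For $e$ in the support of $\nabla G_1$, \eqref{e.mom} gives $\|Y_e\|_6\le C\sqrt T$, and so $\|Y_e-\sin Y_e\|_2\le CT^{3/2}$. Applying \eqref{e.mom} and \eqref{e.green} to $G_2$, we obtain
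\[
\|\phi(x)-\phi(y)-\Xi\|_2\le CrT^{3/2}+C\sqrt T\,r^{-1/4}\le CT^{7/10}.
\]

The variable $\Xi$ depends on $\phi$ only modulo $2\pi$. Integrating by parts in the direction $G_1$ in the $XY$ measure, we get for every $\omega$
\[
\av S=0,\qquad\beta\av{S^2}=\sum_e(\nabla G_1(e))^2\av{\cos Y_e}.
\]
On the edges in this sum, $\E_u\av{\cos Y_e}=1-O(T)$. Also $\E_u\omega_e^2=1/u+O(u^{-2})$. Therefore
\[
\E_u\av{\Xi^2}=T|\nabla G_1|^2+O(T^2).
\]
Since $|\Xi|\le Cr$, restricting to $\cS$ changes this by $O(r^2e^{-c/T})$. By \eqref{e.green}, $|\nabla G_1|=|\nabla G|+O(T^{1/5})$. Altogether,
\[
\|\phi(x)-\phi(y)\|_2^2=T\,\cR_\Lambda(x,y)+O(T^{6/5}).
\]
Finally $\cos t=1-t^2/2+O(t^4)$, and $\|\phi(x)-\phi(y)\|_4^4\le CT^2$. With \eqref{e.step1}, this proves \eqref{e.main}. \qed

\section{The two-replica inequality}\label{s.two}

We now prove Proposition \ref{p.two}. From here on, fields and $1$-forms take values in $\R^2$, with one component for each replica.

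\subsection{Regular Hamiltonians.}
A \emph{cell} is a set $B$ of edges. A form on $B$ is \emph{exact} if it is the restriction of a gradient. On a single edge every form is exact. We write $\partial H$ for the derivative of a function $H$ of a $1$-form.

\begin{definition}
A function $H$ on the $1$-forms of a cell is \emph{$\alpha$-regular} if $\partial H$ is Lipschitz, with any constant, and
\begin{equation}\label{e.reg}
|\partial H(\eta+\zeta)-\partial H(\eta)-\zeta|\le\alpha|\zeta|
\end{equation}
for all $\eta$ and all exact $\zeta$. If $B$ is partitioned into cells, a sum of $\alpha$-regular functions of these cells is \emph{cellwise $\alpha$-regular}.
\end{definition}

A cellwise regular function satisfies \eqref{e.reg} as soon as $\zeta$ is exact on each cell. Nothing quantitative is assumed in the other directions.

Let $W\subsetneq\Lambda$, and let $B$ contain all edges touching $W$. For $H$ cellwise $\alpha$-regular on $B$, with $\alpha\le0.98$, set
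\[
F(\eta)=-\log\int e^{-H(\eta+\nabla\psi)}d\psi ,
\]
where $\psi$ ranges over fields supported in $W$. Let $\nu_\eta$ be the associated law of $\psi$, which is strongly log-concave. Let $P$ be the projection on the orthogonal complement of the forms $\nabla\psi$. Then $F=F\circ P$, and $\partial F(\eta)=\nu_\eta[\partial H(\eta+\nabla\psi)]$ lies in the range of $P$.

\begin{lemma}\label{l.reg}
There is $\gamma=\gamma(d)\in(0,1)$ such that the following holds.
\begin{itemize}
\item[(a)] If $\zeta$ is exact on each cell, then $|\partial F(\eta+\zeta)-\partial F(\eta)-P\zeta|\le\alpha|P\zeta|$.
\item[(b)] Let $H'$ be cellwise $\alpha$-regular for the same partition, with $|\partial H'-\partial H|\le D$ everywhere. Define $F'$ and $\nu'_\eta$ from $H'$. Then $|\partial F'-\partial F|\le CD$ and $|\nu'_\eta[\nabla\psi]-\nu_\eta[\nabla\psi]|\le CD$.
\item[(c)] Suppose in addition that $W=Q(z,R)$ with $10\le10\ell\le R\le N/10$, that the cells have diameter at most $\ell$, and that $\partial H'-\partial H$ is supported in $Q(z,\ell)$. Then for $\zeta$ exact on $B$,
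\[
|(\partial F'(\eta)-\partial F(\eta),\zeta)|\le CD(\ell/R)^\gamma|\zeta| .
\]
\end{itemize}
\end{lemma}

Part (b), applied to translates of $H$, shows that $\partial F$ is Lipschitz.

\begin{proof}
Take any two cellwise regular functions $H$ and $H'$. Run the Langevin dynamics of $\nu_\eta$ and $\nu'_\eta$ with the same Brownian motions, starting from $\nu_\eta\otimes\nu'_\eta$. Time averages of the joint law are tight, and a limit point is a stationary coupling $(\psi,\psi')$. Put
\[
\delta=\psi'-\psi,\qquad\sigma=\partial H'(\eta+\nabla\psi')-\partial H(\eta+\nabla\psi).
\]
Then $\E\sigma=\partial F'(\eta)-\partial F(\eta)$. Along the dynamics $\dot\delta=-\nabla^*\sigma$ on $W$. The stationarity of $\sum_vh(v)|\delta(v)|^2$ thus gives
\begin{equation}\label{e.coup}
\E(\nabla(h\delta),\sigma)=0\qquad\text{for every }h:\Lambda\to\R .
\end{equation}

(a) Replacing $\zeta$ by $P\zeta$, we may assume that $\zeta=P\zeta$. Take $H'=H(\cdot+\zeta)$. Then $|\sigma-\zeta-\nabla\delta|\le\alpha|\zeta+\nabla\delta|$. We square this, and use $(\zeta,\nabla\delta)=0$ and \eqref{e.coup} with $h=1$, to find
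\[
\E|\sigma-\zeta|^2+\E|\nabla\delta|^2\le\alpha^2|\zeta|^2+\alpha^2\E|\nabla\delta|^2 .
\]
Hence $|\E\sigma-\zeta|\le\alpha|\zeta|$.

(b) Here $\sigma=\nabla\delta+\epsilon+f$, where $|f|\le D$, and $|\epsilon|\le\alpha|\nabla\delta|$ on each cell. By \eqref{e.coup} with $h=1$, we have $(1-\alpha)\E|\nabla\delta|^2\le D\,\E|\nabla\delta|$. So $\E|\nabla\delta|^2$ and $\E|\sigma|^2$ are at most $CD^2$.

(c) Take $h(v)=\max(1,\|v-z\|/\ell)^{2\gamma}$. Let $\bar h$ be the function on edges that equals, on each cell, the minimum of $h$ over its vertices. For $v$ an endpoint of $e$,
\[
1\le\frac{h(v)}{\bar h(e)}\le1+C\gamma,\qquad|\nabla h(e)|\le\frac{C\gamma\,h(v)}{1+\|v-z\|}.
\]
For fields $\chi$ supported in $W$ we have Hardy's inequality
\[
\sum_v\frac{|\chi(v)|^2}{(1+\|v-z\|)^2}\le C|\nabla\chi|^2 .
\]
It follows from the same inequality on $\Z^d$, $d\ge3$, by reflecting $\chi$ in the faces of $\Lambda$ that $W$ meets. There is at most one such face in each direction.

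Let $\mathcal A=\sum_e\bar h|\nabla\delta|^2$ and $\mathcal B=\sum_vh|\delta|^2/(1+\|v-z\|)^2$. Taking $\chi=\sqrt h\,\delta$ gives $\mathcal B\le C\mathcal A+C\gamma^2\mathcal B$, so $\mathcal B\le C\mathcal A$ for small $\gamma$. It follows that
\[
\sum_e\bar h^{-1}|\nabla(h\delta)-\bar h\nabla\delta|^2\le C\gamma^2\mathcal A .
\]
Since $\bar h$ is constant on cells, $\sum_e\bar h|\epsilon|^2\le\alpha^2\mathcal A$. Since $f$ is supported in $Q(z,\ell)$, $\sum_e\bar h|f|^2\le D^2$. Thus \eqref{e.coup} gives
\[
(1-\alpha-C\gamma)\,\E\mathcal A\le CD\,\E\sqrt{\mathcal A}.
\]
Fixing $\gamma$ small, we obtain $\E\sum_e\bar h|\sigma|^2\le CD^2$. In particular, the part of $\E\sigma$ outside $Q(z,R/2)$ has norm at most $CD(\ell/R)^\gamma$.

Now let $\zeta=\nabla\chi$ on $B$, where $\chi$ has mean zero on $W$. Let $\varphi$ be supported in $W$ and equal to $1$ on $Q(z,R/2)$, with increments at most $C/R$. The form $\zeta'=\zeta-\nabla(\varphi\chi)$ vanishes in $Q(z,R/2)$. By the Poincar\'e inequality in the box $W$, $|\zeta'|\le C|\zeta|$. As $\E\sigma$ lies in the range of $P$, we have $(\E\sigma,\zeta)=(\E\sigma,\zeta')$, and (c) follows.
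\end{proof}

We fix $a=1/\gamma$ in the definition of $L$.

\subsection{Clusters.}
Fix $\xi,\xi'\in\cS_X$, and let $w=w_\xi+w_{\xi'}$ and $r_k=\beta^{a(k+1)^2}$. The \emph{$r$-components} of a set are its connected components when steps of length at most $r$ are allowed.

Let $S_0=\{w>0\}$. A \emph{cluster of level $k$} is an $r_k$-component $\Gamma$ of $S_k$ such that $w(\Gamma)<2^{k+1}$ and $\dist(\Gamma,S_k\setminus\Gamma)>r_{k+1}$. We obtain $S_{k+1}$ by removing these clusters from $S_k$. A cluster of level $k$ has diameter at most $2^{k+1}r_k$.

\begin{lemma}\label{l.clus}
The clusters partition $S_0$. A cluster of level $k$ is at distance more than $r_{k+1}$ from $X$. In particular $r_{k+1}<N$ if there is such a cluster.
\end{lemma}

\begin{proof}
By induction, every $r_k$-component of $S_k$ has mass at least $2^k$. Indeed, an $r_{k+1}$-component of $S_{k+1}$ is an $r_{k+1}$-component of $S_k$ that was not removed. So it is either a single $r_k$-component of mass at least $2^{k+1}$, or a union of at least two $r_k$-components. As the total mass is finite, $S_k$ is eventually empty.

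Let $\Gamma$ have level $k$. For each $i\le k$, it is a union of at most $2^{-i}w(\Gamma)$ of the $r_i$-components of $S_i$. So it has a spanning tree with at most $w(\Gamma)$ links of length at most $r_0$ and, for each $i<k$, at most $2^{-i}w(\Gamma)$ further links of length at most $r_{i+1}$. Going around this tree,
\[
\tour(\Gamma)\le4w(\Gamma)\Big(\log r_0+\sum_{i\ge0}2^{-i}\log r_{i+1}\Big)=92\,a\,w(\Gamma)\log\beta\le\tfrac18Lw(\Gamma).
\]
One replica, say $\xi$, carries at least half of the mass of $\Gamma$. The set $A=\Gamma\cap\supp\xi$ satisfies $\tour(A)\le\tour(\Gamma)$ and $\varrho(A,X)\le\varrho(\Gamma,X)+\frac12\tour(\Gamma)$. So \eqref{e.sparse} gives $\tour(\Gamma)+\varrho(\Gamma,X)\ge\frac14Lw(\Gamma)$. Hence
\[
\varrho(\Gamma,X)\ge\tfrac18L\,2^k=100\,a\,2^k\log\beta>\log(1+r_{k+1}).\qedhere
\]
\end{proof}

Let $s=(s_\Gamma)$ be a family of signs, one for each cluster. Let $\xi_s$ agree with $\xi$ on the clusters with $s_\Gamma=+$ and with $\xi'$ on the others. It is a defect configuration, which need not be sparse. The pairs $(\xi_s,\xi_{-s})$ form the \emph{orbit} of $(\xi,\xi')$. They all have the same total mass function $w$, hence the same clusters. So two orbits are equal or disjoint, and each element of an orbit arises from the same number of families $s$.

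Put $\kappa=\sqrt{7\beta}$ and write $\xi_s=(\tau_s,q_s)$. For $\eta=(\eta^1,\eta^2)$ define
\[
H_s(\eta)=\sum_eV_{\tau_s(e)}\Big(\frac{\eta^1_e}\kappa+2\pi m_{q_s}(e)\Big)+\sum_eV_{\tau_{-s}(e)}\Big(\frac{\eta^2_e}\kappa+2\pi m_{q_{-s}}(e)\Big).
\]
This has the form
\[
H_s(\eta)=\sum_eH_{e}\Big(\eta+\sum_\Gamma M_{\Gamma,s_\Gamma}\Big),
\]
where $M_{\Gamma,\pm}$ is $2\pi\kappa$ times the pair of primitives of the vortices in $\Gamma$. The function $H_e$ depends on $s$ only if $e$ is attached to a cluster, and then only through the sign of that cluster. By Lemma \ref{l.V}(a), it is $\frac{20}{21}$-regular.

The form $\dd M_{\Gamma,\pm}$ is supported on plaquettes attached to $\Gamma$. If $\Gamma$ has level $k$, Lemma \ref{l.prim} shows that $M_{\Gamma,\pm}$ is supported within distance $2^{k+1}$ of $\Gamma$, and that $|M_{\Gamma,\pm}|\le C\sqrt\beta\,2^{(d+1)k}$.

\subsection{Restoring convexity.}
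Below, $\Phi$ ranges over fields on $\Lambda$ with $\Phi(x)=0$.

\begin{lemma}\label{l.conv}
There are a partition of $E$ and a cellwise $0.98$-regular function $H^*$ with the following properties.
\begin{itemize}
\item[(1)] Each cell is a single edge or lies in a box disjoint from $X$.
\item[(2)] For every $\eta$, the measures $\sum_se^{-H_s(\eta+\nabla\Phi)}d\Phi$ and $e^{-H^*(\eta+\nabla\Phi)}d\Phi$ have the same marginal on the sites within distance $\beta$ of $X$. In particular they have the same total mass.
\end{itemize}
\end{lemma}

\begin{proof}
We remove the signs level by level. Let $\alpha_0=\frac{20}{21}$ and $\alpha_{k+1}=\alpha_k+2^{-k}/100$, so that $\alpha_k<0.98$. The induction hypothesis before stage $k$ is the following.
\begin{itemize}
\item We have a partition of $E$ into cells of diameter at most $r_k$. Each cell is a single edge or lies in a box disjoint from $X\cup S_k$.
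\item We have a Hamiltonian $\sum_BH_B(\eta+\sum_\Gamma M_{\Gamma,s_\Gamma})$, where only clusters of level at least $k$ appear. Summed over their signs, it gives the marginal in (2).
\item Each $H_B$ is $\alpha_k$-regular. It is independent of $s$, unless $B$ is a single edge attached to $S_k$, in which case it is the original $H_e$.
\end{itemize}
This holds for $k=0$.

Let $\Gamma$ be a cluster of level $k$, and pick $z\in\Gamma$. Set
\[
R=\lfloor r_{k+1}/10\rfloor,\qquad\ell=2^{k+3}r_k,\qquad W=Q(z,R).
\]
Let $B_\Gamma$ be the union of the cells that touch $W$. It lies in the box $Q(z,2R)$, which is disjoint from $X$, from $S_k\setminus\Gamma$, and from the corresponding boxes of the other clusters of level $k$. The set $W$ is at distance more than $\beta$ from $X$.

The sign $s_\Gamma$ and the field on $W$ enter only through cells contained in $B_\Gamma$. For $s_\Gamma=\pm$, put
\[
H_\pm(\eta)=\sum_{B\subset B_\Gamma}H_B(\eta+M_{\Gamma,\pm}).
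\]
The other remaining signs act on $H_\pm$ only by translating $\eta$. Since everything below holds for all $\eta$, they play no role at this stage.

Both $H_+$ and $H_-$ are cellwise $\alpha_k$-regular. The forms $M_{\Gamma,\pm}$ are closed on any box disjoint from $S_k$, so they are exact on each cell. By \eqref{e.reg} and Lemma \ref{l.V}(b),
\[
|\partial H_+-\partial H_-|\le D:=C\sqrt\beta\,2^{(d+1)k},
\]
and this difference is supported in $Q(z,\ell)$. Let $F_\pm$ be obtained from $H_\pm$ by integrating over $W$, and let $v=\partial F_+-\partial F_-$. By Lemma \ref{l.reg}(b) and (c), for $\zeta$ exact on $B_\Gamma$,
\[
|v|\le CD,\qquad|(v,\zeta)|\le CD(\ell/R)^\gamma|\zeta| .
\]

Define $F$ by $e^{-F}=e^{-F_+}+e^{-F_-}$. Then
\[
\partial F=p\,\partial F_++(1-p)\,\partial F_-,\qquad p=(1+e^{F_+-F_-})^{-1}.
\]
This derivative is Lipschitz because $v$ is bounded. Moreover $|p(\eta+\zeta)-p(\eta)|\le\sup|(v,\zeta)|$. With Lemma \ref{l.reg}(a) we get, for exact $\zeta$,
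\[
|\partial F(\eta+\zeta)-\partial F(\eta)-P\zeta|\le\big(\alpha_k+CD^2(\ell/R)^\gamma\big)|\zeta| .
\]
Since $r_{k+1}/r_k=\beta^{a(2k+3)}$ and $a\gamma=1$,
\[
CD^2(\ell/R)^\gamma\le C^{k+1}\beta^{-2k-2}\le2^{-k}/100 .
\]
Therefore the function
\[
H_{B_\Gamma}(\eta)=F(\eta)+\tfrac12|(1-P)\eta|^2+\mathrm{const}
\]
is $\alpha_{k+1}$-regular on the single cell $B_\Gamma$. Since $F=F\circ P$, the constant can be chosen so that for all $\eta$,
\[
\int e^{-H_{B_\Gamma}(\eta+\nabla\psi)}d\psi=e^{-F(\eta)}=\sum_\pm\int e^{-H_\pm(\eta+\nabla\psi)}d\psi .
\]

We merge the cells of $B_\Gamma$ into one, and replace $\sum_\pm e^{-H_\pm}$ by $e^{-H_{B_\Gamma}}$. This does not change the marginal of $\Phi$ outside $W$. Doing this for all clusters of level $k$ completes stage $k$. After finitely many stages no sign is left.
\end{proof}

\subsection{Proof of Proposition \ref{p.two}.}
Fix the orbit of a pair in $\cS_X^2$. Apply the notation of Lemma \ref{l.reg} to $H^*$, with $W=\Lambda\setminus\{x\}$. By Lemma \ref{l.conv} and the change of variables $\Phi=\kappa(\phi,\phi')$,
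\[
e^{-F(\kappa\omega_1,\kappa\omega_2)}=\mathrm{const}\cdot\sum_sZ(\xi_s;\omega_1)Z(\xi_{-s};\omega_2).
\]
Changing $s$ to $-s$ shows that $F$ is invariant under the exchange of the two components. Write $\kappa(\omega,\omega')=\eta_0+g$, where
\[
\eta_0=\tfrac\kappa2(\omega+\omega',\omega+\omega'),\qquad g=\tfrac\kappa2(\omega-\omega',\omega'-\omega).
\]

\medskip\noindent
\textbf{Part (i).} The form $\zeta=\kappa(b,-b)$ is exact on each cell, by Lemma \ref{l.conv}(1). The exchange symmetry gives $(\partial F(\eta_0),\zeta)=0$. So Lemma \ref{l.reg}(a) implies
\[
F(\eta_0+\zeta)-F(\eta_0)\ge0.01\,|P\zeta|^2 .
\]
The same lemma shows that the derivative of $\eta\mapsto F(\eta+\zeta)-F(\eta)$ has norm at most $2|P\zeta|$ everywhere. Hence
\[
F(\eta_0+g+\zeta)-F(\eta_0+g)\ge0.01|P\zeta|^2-2|P\zeta||g|\ge c\beta|\dd b|^2-C\beta|\omega-\omega'|^2,
\]
where we used $|\dd\zeta|=|\dd P\zeta|\le C|P\zeta|$. In other words,
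\[
\sum_sZ(\xi_s;\omega+b)Z(\xi_{-s};\omega'-b)\le e^{-c\beta|\dd b|^2+C\beta|\omega-\omega'|^2}\sum_sZ(\xi_s;\omega)Z(\xi_{-s};\omega').
\]
Summing over the disjoint orbits that meet $\cS_X^2$ proves (i).

\medskip\noindent
\textbf{Part (ii).} Let $J=(j,-j)/\kappa$. Then $(J,\nabla\Phi)=(j,\nabla\phi)-(j,\nabla\phi')$, and this depends only on the sites within distance $\beta$ of $X$. For $\lambda\ge0$ set
\[
\mathcal L_\lambda(\eta)=\log\nu_\eta\big[e^{\lambda(J,\nabla\Phi)}\big].
\]
We apply Lemma \ref{l.reg}(b) to $H'=H^*-\lambda(J,\cdot)$, with $D=\lambda|J|$. Since $\mathcal L_\lambda=F-F'-\lambda(J,\cdot)$, it gives $|\partial\mathcal L_\lambda|\le C\lambda|J|$.

Next, $\frac d{d\lambda}\mathcal L_\lambda(\eta_0)=\nu'_{\eta_0}[(J,\nabla\Phi)]$. This vanishes at $\lambda=0$, by Lemma \ref{l.conv}(2) and the exchange symmetry. By Lemma \ref{l.reg}(b) again, it is at most $C\lambda|J|^2$. Therefore
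\[
\mathcal L_\lambda(\eta_0+g)\le C\lambda^2/\beta+C\lambda|\omega-\omega'| .
\]
By Lemma \ref{l.conv}(2), the left side is the log-Laplace transform of $(j,\nabla\phi)-(j,\nabla\phi')$ under $\mu_\omega\otimes\mu_{\omega'}$, conditioned on the orbit. We sum over orbits and use Markov's inequality. The product in (ii) is then at most
\[
\exp\big(-2\lambda t+C\lambda^2/\beta+C\lambda|\omega-\omega'|\big).
\]
Taking $\lambda=c\beta t$ with $c$ small proves (ii). \qed

\section{Lie group valued spins on the Nishimori line}\label{s.G}

We use the following facts from \cite[Sections 2 and 3]{GS22}. One has $\E\Omega_e=\lambda\,\mathrm{Id}$ with $\lambda=1-O(1/\beta)$. Under the hypothesis of Theorem \ref{th.G}, there is a law on paths from $x$ to $y$ such that the number $k$ of edges shared by two independent paths satisfies $\P(k\ge l)\le Ce^{-cl}$, uniformly in $x$ and $y$. Let $\mathbf R$ be the average over this law of $\lambda^{-|p|}\prod_{e\in p}\Omega_e$, and let $M(\Omega)=\av{U(y)U^*(x)}_{\Omega,\beta,\Lambda}$. Then
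\[
\E\re\Tr(\mathbf RM)=n,\qquad\E\Tr\mathbf R\mathbf R^*=n\,\E[\lambda^{-2k}].
\]

\begin{proof}[Proof of Theorem \ref{th.G}]
We have $\lambda^{-2k}\le1+(Ck/\beta)e^{Ck/\beta}$, so $\E[\lambda^{-2k}]\le1+C/\beta$ for large $\beta$. By the Cauchy--Schwarz inequality,
\[
\E\Tr MM^*\ge\frac n{1+C/\beta}.
\]
It remains to recall Nishimori's identity $\E\Tr M=\E\Tr MM^*$ (see \cite{ON93}). Let $S(i)$ be independent Haar variables, and put $\Omega'_e=S(i)\Omega_eS^*(j)$ for $e=(i,j)$. Then $M(\Omega')=S(y)M(\Omega)S^*(x)$. Given $\Omega'$, the law of $S$ is the Gibbs measure with disorder $\Omega'$. Hence
\[
\E\Tr M(\Omega)=\E\Tr\big(M(\Omega')S(x)S^*(y)\big)=\E\Tr M(\Omega')M(\Omega')^*=\E\Tr M(\Omega)M(\Omega)^*.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{s.final}

\begin{remark}[Other disorders]
Steps 1 and 2 use only the symmetry of the law of $\omega$ and the conclusion of Lemma \ref{l.conc}. So \eqref{e.tail} and the lower bound $1-CT$ hold for any disorder with these two properties. An example is a centered Gaussian field whose covariance is at most $u^{-1}\mathrm{Id}$, with arbitrary correlations.
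\end{remark}

\begin{question}
Does long range order hold for all $u,\beta\ge\beta^*$, including ground states? We have not been able to remove the condition $\beta\le e^{cu}$. A single sign can have a susceptibility of order $\beta$, so our clusters must be separated by a power of $\beta$. The disorder, on the other hand, should create vortex loops with density $e^{-O(u)}$ at every temperature. On random graphs, a glassy phase is predicted at zero temperature for arbitrarily weak disorder \cite{LR17}.
\end{question}

\begin{question}
Does Theorem \ref{th.XY} extend to non-abelian groups? Our proof lifts the spins to a linear space on which the energy is convex given the defects, and this step is specific to the abelian case.
\end{question}

\section{Appendix: primitives and concentration}

The first lemma is a standard form of the lattice Poincar\'e lemma; compare \cite{FS82}.

\begin{lemma}\label{l.prim}
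Let $q$ be a closed integer $2$-form with connected support and $n=\sum_p|q_p|\le N-2$. There is an integer $1$-form $m$ with $\dd m=q$ and $\max_e|m_e|\le n$, supported within distance $n+1$ of the support of $q$.
\end{lemma}

\begin{proof}
The plaquettes carrying $q$ lie in a box $\prod_i[a_i,b_i]$ with $b_i-a_i\le n$. After reflections we may assume that all $a_i\ge2$. Let $m^0$ vanish on edges in direction $1$, and for $i\ge2$ put
\[
m^0(z;i)=\sum_{t<z_1}q\big((t,z_2,\dots,z_d);1,i\big).
\]
Since $q$ is closed and vanishes on the face $z_1=1$, we have $\dd m^0=q$. If $b_1=N$, take $m=m^0$.

Otherwise, on the slices $z_1>b_1$, the form $m^0$ is closed and independent of $z_1$. So it equals $\nabla\chi$ there, for a function $\chi(z_2,\dots,z_d)$. It vanishes outside $\prod_{i\ge2}[a_i,b_i]$, whose complement in the slice is connected because $d\ge3$. So we may take $\chi=0$ on this complement. Summing in direction $2$ gives $|\chi|\le n$. Take $m=m^0-\nabla(\chi\mathbf 1_{z_1>b_1})$.
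\end{proof}

The second lemma follows the usual approach to transport inequalities on the line \cite{Goz07}.

\begin{lemma}\label{l.conc}
There is a universal $c>0$ such that, for $u<\infty$ and measurable $A,A'\subset\R^E$,
\[
\P_u(A)\P_u(A')\le\exp\Big(-cu\inf_{\omega\in A,\,\omega'\in A'}|\omega-\omega'|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be a product of copies of the measure $\frac12e^{-|t|}dt$. Maurey's property $(\tau)$ for $\nu$ \cite{Mau91} implies
\[
\nu(A)\nu(A')\le\exp\Big(-\frac1{36}\inf_{t\in A,\,t'\in A'}\sum_i\min(|t_i-t_i'|,|t_i-t_i'|^2)\Big).
\]
Let $f:(-\pi,\pi)\to\R$ be the odd increasing map that sends $\rho_u$ to $\frac12e^{-|t|}dt$. For $0\le t<\pi$,
\[
\frac1{f'(t)}=\int_t^\pi e^{-u(\cos t-\cos s)}ds .
\]
For $t\le s\le\pi$ we have
\[
\cos t-\cos s=2\sin\tfrac{s+t}2\sin\tfrac{s-t}2\ge c(s-t)\max(\sin t,s-t).
\]
Hence $f'(t)\ge c\max(\sqrt u,u|\sin t|)$ on $(-\pi,\pi)$. Integrating, we find that $h=|f(t)-f(t')|$ satisfies $\min(h,h^2)\ge cu|t-t'|^2$. Now apply Maurey's inequality to the images of $A$ and $A'$ under $f$.
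\end{proof}

\end{document}
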